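\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\M}{\mathcal M}
\newcommand{\tB}{\widetilde B}

\begin{document}

\title[Cubical frameworks]{Cubical frameworks for cluster algebras of wild type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which skew-symmetrizable exchange matrices have an exchange graph that is the $1$-skeleton of a CAT(0) cube complex: they are those for which no matrix in the mutation class has $1\le|b_{ij}b_{ji}|\le3$.
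For acyclic matrices, this happens exactly when the Coxeter group is right-angled.
In that case, we model the entire exchange graph, with its $\mathbf c$-vectors and $\mathbf g$-vectors, by an explicit finite automaton on oriented graphs.
The exchange graph has a rational growth series, determines the Coxeter diagram, and is Gromov hyperbolic if and only if the Coxeter group is.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{intro sec}
Reading and Speyer \cite{framework,affine} use the sortable elements of a Coxeter group to label the seeds of an acyclic cluster algebra.
In finite type, every seed receives a label.
In affine type, every seed is reached by gluing two Cambrian frameworks together \cite{affine}.
An example in \cite{affine} shows that the gluing can miss seeds in wild type.
Speyer and Thomas \cite{ST} proved that a complete reflection framework exists for every acyclic exchange matrix.
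Their criterion recognizes the $\mathbf c$-vectors of a seed, but it does not list the seeds or describe the shape of the exchange graph.

Here we give such a list, and such a description, for a family of wild types of unbounded rank.
A small example shows the mechanism.
Let $B$ be the matrix of the quiver $1\rightrightarrows2\rightrightarrows3$, and set the three initial variables equal to $1$.
Mutating in the directions $2,1,3$ replaces a $1$ by $2$, then a $1$ by $5$, then a $1$ by a much larger integer.
Two things are true of this example.
First, a mutation sequence is as short as possible exactly when it raises a value at every step.
Second, to know which mutations raise a value, we need neither the values nor the arrow multiplicities.
It is enough to record the directions of the arrows and the set of mutations that would lower a value, and this finite record can be updated without further information.

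To state the general results, let $B=[b_{ij}]$ be a skew-symmetrizable integer matrix indexed by an $n$-element set $I$.
A pair of distinct indices $i,j$ is \newword{commuting} if $b_{ij}=0$, \newword{light} if $1\le|b_{ij}b_{ji}|\le3$, and \newword{heavy} if $|b_{ij}b_{ji}|\ge4$.
We call $B$ \newword{heavy} if no matrix mutation-equivalent to $B$ has a light pair.
For example, $mB$ is heavy for every $B$ and every integer $m\ge2$, because mutation preserves divisibility of the entries by~$m$.
Fix any coefficients of geometric type and write $\Ex(B)$ for the exchange graph.
Write $\nu(x)$ for the value of a cluster variable $x$ when the initial cluster variables and the frozen variables are all set to $1$.
Our first theorem does not assume acyclicity.

\begin{theorem}\label{median thm}
The graph $\Ex(B)$ is the $1$-skeleton of a \textup{CAT(0)} cube complex if and only if $B$ is heavy.
In that case, the cubes at a seed correspond to the sets of pairwise commuting indices, and a path from the initial seed is a geodesic if and only if each step replaces a variable by one with larger $\nu$.
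\end{theorem}

\begin{cor}\label{group cor}
If $B$ is heavy, then the group of cluster automorphisms of its coefficient-free cluster algebra acts properly on a locally finite \textup{CAT(0)} cube complex of dimension at most $n$.
\end{cor}

Now suppose $B$ is acyclic, with Coxeter group $W$ and Coxeter element $c$.
The group $W$ is \newword{right-angled} when $B$ itself has no light pair.
Let $\Omega_c$ be the oriented Coxeter diagram, with one arrow $i\to j$ whenever $b_{ij}>0$.
We define a finite automaton $\M_c$ on the alphabet $I$.
A state is a pair $(\Omega,D)$, where $\Omega$ is an orientation of a simple graph on $I$ and $D\subseteq I$.
The starting state is $(\Omega_c,\emptyset)$.
A letter $k$ can be read in the state $(\Omega,D)$ if and only if $k\notin D$.
The next state $(\Omega^k,D^k)$ is obtained as follows.
\begin{enumerate}
\item For each path $i\to k\to j$, erase any arrow between $i$ and $j$ and draw $i\to j$.
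\item Reverse the arrows at $k$.
\item Set $D^k=\{k\}\cup\{d\in D: d\text{ is not adjacent to }k\}$.
\end{enumerate}
A word is \newword{accepted} if all of its letters can be read in turn.
A \newword{commutation} interchanges two consecutive letters that are not adjacent in the state reached just before them.
Fix a total order on $I$.
An accepted word is \newword{normal} if each letter is the largest element of the set $D$ obtained by reading it.

\begin{theorem}\label{automaton thm}
Suppose $B$ is acyclic and $W$ is right-angled.
Then $B$ is heavy, and the following hold.
\begin{enumerate}
\item The words accepted by $\M_c$ are exactly the mutation sequences that are geodesics from the initial seed.
The state $(\Omega,D)$ reached by such a word records the signs of the exchange matrix and the directions that lead back toward the initial seed.
\item Two accepted words lead to the same seed if and only if they are related by commutations.
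\item Every seed is reached by exactly one normal word.
\end{enumerate}
\end{theorem}

Thus normal words do for the whole exchange graph what $c$-sorting words do for its Cambrian part.
In Section~\ref{framework sec}, we label them by roots to recover all $\mathbf c$-vectors and $\mathbf g$-vectors.
The model also settles several questions about the large-scale shape of the graph.

\begin{theorem}\label{geometry thm}
Suppose $B$ is acyclic and $W$ is right-angled.
\begin{enumerate}
\item The series $\sum_v t^{d(v)}$ is a rational function, where $v$ runs over all seeds and $d(v)$ is the distance from the initial seed.
\item The abstract graph $\Ex(B)$ determines the Coxeter diagram of $W$ up to isomorphism.
\item $\Ex(B)$ is Gromov hyperbolic if and only if $W$ is.
If it is not, then it contains an isometric copy of the square grid $\mathbb Z^2$.
\end{enumerate}
\end{theorem}

The closest earlier work is Warkentin's thesis \cite{Warkentin}.
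It classifies the exchange graphs of quivers with three vertices, and it shows that an acyclic quiver has a tree as its exchange graph exactly when every two vertices are joined by a multiple arrow.
Its main tool is a class of quivers called forks, in which all pairs are heavy and there is a single point of return.
Warkentin, and later Ervin \cite{Ervin}, also study pre-forks, which allow one exceptional pair of vertices.
Lemma~\ref{fork lemma} is modeled on Warkentin's fork lemma.
It allows any pattern of commuting pairs and several points of return.
The idea of descending to a smallest positive solution goes back to Markov; see \cite{BBH} for its use with three-vertex quivers.
The hyperbolicity criterion in Theorem~\ref{geometry thm} is the counterpart of Moussong's criterion for Coxeter groups \cite{Moussong}.
Explicit descriptions of exchange graphs in rank greater than three are scarce, as McDuff and Siegel \cite{MS} recently observed for the quivers of rational surfaces.

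These results fall short of the full goal, which is a finite model for every acyclic exchange matrix.
We do not treat light pairs, so our theorems complement those of \cite{affine} rather than contain them.
Remark~\ref{light rem} explains where the argument stops.

Section~\ref{background sec} collects background.
Theorem~\ref{median thm} is proved in Section~\ref{heavy sec}, and Theorems~\ref{automaton thm} and~\ref{geometry thm} are proved in Section~\ref{right sec}.

\section{Background}\label{background sec}

\subsection{Cluster algebras of geometric type}\label{ca sec}
A \newword{seed} consists of a cluster $(x_i:i\in I)$ and an integer matrix $\tB$ that extends an exchange matrix by rows indexed by the frozen variables.
Write $[a]_+$ for $\max(a,0)$.
The mutation $\mu_k$ replaces $x_k$ by the variable $x_k'$ with
\begin{equation}\label{exchange}
x_kx_k'=\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+},
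\end{equation}
where $i$ runs over all rows of $\tB$.
It negates the row and column indexed by $k$, and it changes the other entries by
\begin{equation}\label{matrix}
b'_{ij}=b_{ij}+\sgn(b_{ik})[b_{ik}b_{kj}]_+.
\end{equation}
The vertices of $\Ex(B)$ are the seeds reachable from the initial seed $v_b$, up to reindexing.
Its edges are the mutations.
This is a connected, simple, $n$-regular graph.
A word in the alphabet $I$, read from left to right as a mutation sequence, defines a path from $v_b$ and an indexing of the seed at its end.

By the Laurent phenomenon \cite[Theorem~3.1]{ca1}, each $\nu(x)$ is an integer.
It is positive because \eqref{exchange} involves no subtraction.
Thus
\begin{equation}\label{atleast}
\nu(x)\ge1\quad\text{for every cluster variable }x.
\end{equation}
Any seed may be taken as the initial seed, and \eqref{atleast} holds for the resulting function~$\nu$.

In Section~\ref{right sec}, we use the \newword{weights} $q_{ij}=\sgn(b_{ij})\sqrt{|b_{ij}b_{ji}|}$.
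The matrix $[q_{ij}]$ is skew-symmetric.
It is the conjugate of $B$ by a positive diagonal matrix that is constant on the mutation class, so it also transforms by \eqref{matrix}.
(See \cite[Section~8]{ca2}.)

\subsection{Rank-two cycles}
Mutating alternately in two directions $k$ and $l$ does not change $|b_{kl}b_{lk}|$.
If the pair is light, then the resulting path closes up into a cycle of length $5$, $6$, or $8$ \cite[Sections~6--7]{ca1}.
We also need a precise description of the cycles of length $4$.

\begin{lemma}\label{square lemma}
Let $v$ be a seed and let $k\ne l$.
\begin{enumerate}
\item If $b_{kl}=0$, then $\mu_k\mu_lv=\mu_l\mu_kv$ as indexed seeds, and $\mu_l$ exchanges the same two variables at $\mu_kv$ as it does at $v$.
\item The seeds $\mu_kv$ and $\mu_lv$ have exactly two common neighbors if $b_{kl}=0$. Otherwise $v$ is their only common neighbor.
\end{enumerate}
\end{lemma}

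\begin{proof}
If $b_{kl}=0$, then $\mu_k$ fixes column $l$ of $\tB$, and $x_k$ does not appear in the exchange relation for $x_l$.
The same holds with $k$ and $l$ interchanged.
Together with \eqref{matrix}, this gives (1).

For (2), expand everything in the cluster of $v$.
The variable $x_k'$ has a pole along $x_k=0$ and none along $x_l=0$, and the reverse is true of $x_l'$.
Thus $x_k'$ and $x_l$ both belong to the cluster of $\mu_kv$, and neither belongs to the cluster of $\mu_lv$.
A neighbor of $\mu_lv$ cannot contain both of them.
So a common neighbor is $v$ or $\mu_l\mu_kv$.
By symmetry, it is also $v$ or $\mu_k\mu_lv$.
A second common neighbor therefore exists if and only if $\mu_l\mu_kv=\mu_k\mu_lv$.

Suppose $b_{kl}\ne0$.
The two variables of $\mu_k\mu_lv$ that are not in $v$ are $x_l'$ and $(M(x_l')^{|b_{lk}|}+M')/x_k$, where $M$ and $M'$ are monomials in variables other than $x_k$ and $x_l$.
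Both have a pole along $x_l=0$, so neither is $x_k'$.
But $x_k'$ belongs to $\mu_l\mu_kv$, so the two seeds differ.
\end{proof}

\subsection{Median graphs}\label{median sec}
A connected graph is \newword{median} if, for any three vertices, exactly one vertex lies on a geodesic between each two of them.
The graph satisfies the \newword{quadrangle condition} if, for any vertices $o$ and $v$, any two neighbors of $v$ at distance $d(o,v)-1$ from $o$ have a common neighbor at distance $d(o,v)-2$ from $o$.
We quote the following facts.
For the first, see \cite{BC} and \cite{Chepoi}.
The second is from \cite[4.2.C]{Gromov}; see also \cite[Section~3]{Genevois}.

\begin{theorem}\label{median facts}
For a connected simple graph $G$, the following are equivalent.
\begin{enumerate}
\item $G$ is median.
\item $G$ is bipartite, satisfies the quadrangle condition, and contains no $K_{2,3}$.
\item $G$ is the $1$-skeleton of a \textup{CAT(0)} cube complex.
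\end{enumerate}
In this complex, a set of edges at a vertex spans a cube if and only if every two of them lie on a $4$-cycle.
\end{theorem}

\begin{theorem}\label{no square}
A finite-dimensional \textup{CAT(0)} cube complex is Gromov hyperbolic if no vertex link contains an induced $4$-cycle.
\end{theorem}

\section{Heavy exchange matrices}\label{heavy sec}
In this section, $B$ is any skew-symmetrizable integer matrix, and $d(v)$ is the distance from $v_b$ to $v$ in $\Ex(B)$.

\subsection{Ascents and descents}
The following inequality says that $\nu$ has no local maximum along a heavy rank-two path.

\begin{lemma}\label{convex lemma}
If $k,l$ is a heavy pair in some seed and $\nu(x_k')\le\nu(x_k)$, then $\nu(x_l')>\nu(x_l)$.
\end{lemma}

\begin{proof}
Write $p=|b_{lk}|$ and $r=|b_{kl}|$, so that $pr\ge4$.
By \eqref{exchange} and \eqref{atleast},
\[\nu(x_k)^2\ge\nu(x_k)\nu(x_k')>\nu(x_l)^p.\]
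If also $\nu(x_l')\le\nu(x_l)$, then in the same way $\nu(x_l)^2>\nu(x_k)^r$.
This gives the contradiction $\nu(x_k)^4>\nu(x_l)^{2p}>\nu(x_k)^{pr}\ge\nu(x_k)^4$.
\end{proof}

An edge of $\Ex(B)$ exchanges a variable at one end for a variable at the other end.
Call the edge \newword{consistent} if its ends have different distances from $v_b$ and the variable at the farther end has strictly larger $\nu$.
We state the next proposition with a local hypothesis, because in Section~\ref{right sec} we will not know in advance that $B$ is heavy.

\begin{prop}\label{consistent prop}
Suppose no seed $v$ with $d(v)\le m$ has a light pair.
Then every edge incident to such a seed is consistent.
\end{prop}

\begin{proof}
We argue by induction on $m$.
Each mutation of $v_b$ replaces the value $1$ by the value $2$, so the proposition holds for $m=0$.
Let $m\ge1$.

We claim that if $d(v)=m$ and $\nu(x_l')\le\nu(x_l)$ at $v$, then $d(\mu_lv)=m-1$.
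Choose $k$ such that $u=\mu_kv$ has $d(u)=m-1$.
If $k=l$, we are done, so assume $k\neq l$.
By induction, $\nu(x_k')<\nu(x_k)$.
By Lemma~\ref{convex lemma}, the pair $k,l$ is not heavy, so it is commuting.
By Lemma~\ref{square lemma}(1), the mutation $\mu_l$ at $u$ also replaces $x_l$ by $x_l'$.
That edge is consistent by induction, so $d(\mu_lu)=m-2$.
Since $\mu_lu$ is adjacent to $\mu_lv$, the claim follows.

Now consider an edge from $v$ to $\mu_lv$, with $d(v)=m$.
If $d(\mu_lv)=m-1$, then the edge is consistent by induction.
Otherwise the claim gives $\nu(x_l')>\nu(x_l)$.
If $d(\mu_lv)$ were $m$, then the claim applied at $\mu_lv$ would give the opposite inequality.
Thus $d(\mu_lv)=m+1$, and the edge is consistent.
\end{proof}

Let $\Des(v)$ be the set of \newword{descents} of $v$, that is, the indices $k$ with $d(\mu_kv)<d(v)$.

\begin{cor}\label{descent cor}
Suppose no seed at distance at most $m$ from $v_b$ has a light pair.
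\begin{enumerate}
\item If $d(v)\le m$, then any two descents $k\ne l$ of $v$ commute, and $d(\mu_k\mu_lv)=d(v)-2$.
\item If $d(v)<m$ and $k\notin\Des(v)$, then $d(\mu_kv)=d(v)+1$ and
\[\Des(\mu_kv)=\{k\}\cup\{l\in\Des(v):b_{kl}=0\}.\]
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{consistent prop}, at the seeds in question an index is a descent exactly when its mutation lowers $\nu$, and every other mutation increases the distance.
By Lemma~\ref{convex lemma}, an index that forms a heavy pair with a descent is not a descent.
By Lemma~\ref{square lemma}(1), an index that commutes with $k$ is a descent of $v$ if and only if it is a descent of $\mu_kv$.
Both assertions follow.
\end{proof}

\subsection{The median property}

\begin{proof}[Proof of Theorem~\ref{median thm}]
Suppose $B$ is heavy.
By Proposition~\ref{consistent prop}, no edge joins two seeds at the same distance from $v_b$, so $\Ex(B)$ is bipartite.
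Corollary~\ref{descent cor}(1) is the quadrangle condition with $o=v_b$.
Since any seed can be taken as the initial seed, the condition holds for every $o$.
Lemma~\ref{square lemma}(2) excludes $K_{2,3}$.
Now Theorem~\ref{median facts} provides the cube complex, and Lemma~\ref{square lemma}(2) identifies its cubes.
The description of geodesics is Proposition~\ref{consistent prop}.

Conversely, suppose $\Ex(B)$ is median and some seed has a light pair.
On the corresponding rank-two cycle, choose a seed $v$ farthest from $v_b$.
Since the graph is bipartite, both neighbors of $v$ on the cycle are closer to $v_b$.
By the quadrangle condition, they have a common neighbor other than $v$.
This contradicts Lemma~\ref{square lemma}(2), because the pair is light at $v$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{group cor}]
A cluster automorphism is an automorphism of the algebra that sends a cluster to a cluster and commutes with mutation.
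It acts on $\Ex(B)$, and hence on the cube complex of Theorem~\ref{median thm}.
It is determined by its values on any one cluster, so each vertex stabilizer has order at most $n!$.
Since $\Ex(B)$ is connected and $n$-regular, the action is proper and the complex has dimension at most $n$.
\end{proof}

We will need an analogue of the Matsumoto--Tits theorem on reduced words.
For any $B$, a commutation of a mutation sequence interchanges consecutive letters $k,l$ that commute in the seed reached just before them.
By Lemma~\ref{square lemma}(1), this does not change the indexed seed at the end of the sequence.

\begin{prop}\label{Tits prop}
If $B$ is heavy, then any two geodesic words ending at the same vertex of $\Ex(B)$ are related by commutations.
In particular, they index the seed at that vertex in the same way.
\end{prop}

\begin{proof}
Write $\sim$ for the relation generated by commutations, and argue by induction on length.
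Let $wk$ and $w'l$ be geodesic words ending at $v$.
If $w$ and $w'$ end at the same vertex, then $w\sim w'$.
The two words then index that seed in the same way, so $k=l$.

Otherwise, by Corollary~\ref{descent cor}(1), the last edges of the two paths lie on a square whose fourth corner $u$ has $d(u)=d(v)-2$.
Choose a geodesic word $y$ ending at $u$.
There are commuting indices $p$ and $r$ such that $yp$ ends where $w$ ends and $yr$ ends where $w'$ ends.
By induction, $w\sim yp$ and $w'\sim yr$.
Opposite edges of the square carry the same index, so $k=r$ and $l=p$.
Thus $wk\sim ypr\sim yrp\sim w'l$.
\end{proof}

\section{Right-angled type}\label{right sec}
We now show that, for acyclic $B$ with $W$ right-angled, signs and descents evolve by the rules of $\M_c$.
Write $\Omega(B)$ for the oriented graph on $I$ with $i\to j$ whenever $b_{ij}>0$.

\subsection{Marked forks}
A \newword{marked fork} is a pair $(B,D)$, with $B$ an exchange matrix and $D\subseteq I$, satisfying three conditions.
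\begin{enumerate}
\item[(F1)] Every arrow $i\to j$ of $\Omega(B)$ has $q_{ij}\ge2$, and no arrow joins two elements of $D$.
\item[(F2)] Every oriented cycle of $\Omega(B)$ meets $D$.
\item[(F3)] If $d\in D$ and $a\to d\to b$, then $b\to a$ and $q_{ba}>\max(q_{ad},q_{db})$.
\end{enumerate}
If $B$ is acyclic and has no light pair, then $(B,\emptyset)$ is a marked fork.

\begin{lemma}\label{fork lemma}
Let $(B,D)$ be a marked fork, let $\Omega=\Omega(B)$, and let $k\notin D$.
Then $\Omega(\mu_kB)=\Omega^k$, and $(\mu_kB,D^k)$ is a marked fork.
\end{lemma}

\begin{proof}
Write $q'_{ij}$ for the weights of $\mu_kB$.
Away from $k$, a weight changes only when there is a path $i\to k\to j$, and then $q'_{ij}=q_{ij}+q_{ik}q_{kj}$.
We first show that for every such path,
\begin{equation}\label{dominate}
q'_{ij}>\max(q_{ik},q_{kj}).
\end{equation}
If $q_{ij}\ge0$, this holds because $q_{ik},q_{kj}\ge2$.
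Otherwise $i\to k\to j\to i$ is an oriented triangle, so by (F2) either $i$ or $j$ is in $D$.
If $j\in D$, then (F3) gives $q_{ik}>\max(q_{kj},q_{ji})$, and thus
\[q'_{ij}\ge2q_{ik}-q_{ji}>q_{ik}>q_{kj}.\]
If $i\in D$, then (F3) gives $q_{kj}>\max(q_{ji},q_{ik})$, and thus $q'_{ij}>q_{kj}>q_{ik}$ in the same way.

Inequality \eqref{dominate} shows that $\Omega(\mu_kB)=\Omega^k$ and that all arrows of $\Omega^k$ have weight at least $2$.
The elements of $D^k\setminus\{k\}$ are not adjacent to $k$, so the arrows at those elements and their weights are unchanged.
Thus (F1) holds.

Condition (F3) for the element $k$ of $D^k$ is exactly \eqref{dominate}.
Let $d\in D^k\setminus\{k\}$ and suppose $a\to d\to b$.
Then $b\to a$ in $\Omega$, and the weight $q_{ba}$ can decrease only if $a\to k\to b$.
In that case $a\to k\to b\to a$ is an oriented triangle in $\Omega$.
But $k\notin D$, and $a,b\notin D$ because they are adjacent to $d$.
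This contradicts (F2).
Thus $q_{ba}$ does not decrease, and (F3) holds for $d$.

It remains to check (F2).
Suppose $\Omega^k$ has an oriented cycle $Z$ that avoids $D^k$.
We claim that $Z$ also avoids $D$.
An element $d$ of $D\setminus D^k$ is adjacent to $k$; say $d\to k$ in $\Omega$.
Suppose $a\to d$ is an arrow of $\Omega^k$ with $a\ne k$.
The arrows drawn in step (1) of the definition of $\Omega^k$ all end at out-neighbors of $k$, so $a\to d$ is an arrow of $\Omega$.
Applying (F3) to $a\to d\to k$ gives $k\to a$.
But then the path $d\to k\to a$ produces the arrow $d\to a$ in $\Omega^k$, a contradiction.
So $d$ is a source of $\Omega^k$ once $k$ is deleted, and it is not on $Z$.
If instead $k\to d$ in $\Omega$, then the same argument with all arrows reversed shows that $d$ is a sink.
This proves the claim.

Each arrow $i\to j$ of $Z$ is either an arrow of $\Omega$ or comes from a path $i\to k\to j$ in $\Omega$.
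Since $k\notin D$, we obtain a closed oriented walk in $\Omega$ that avoids $D$.
This contradicts (F2) for $(B,D)$.
\end{proof}

\subsection{The automaton and the framework}\label{framework sec}
For the rest of the paper, $B$ is acyclic and $W$ is right-angled.

\begin{proof}[Proof of Theorem~\ref{automaton thm}]
We prove the following statement by induction on $m$.
A word of length at most $m$ is geodesic if and only if it is accepted; and if it ends at the seed $v$ with exchange matrix $B^v$, then $(B^v,\Des(v))$ is a marked fork and the state reached is $(\Omega(B^v),\Des(v))$.
This is clear for $m=0$.

Assume the statement for $m-1$.
By (F1), no seed at distance at most $m-1$ has a light pair.
Let $w$ be a geodesic word of length $m-1$, ending at $v$.
By Proposition~\ref{consistent prop}, the word $wk$ is geodesic if and only if $k\notin\Des(v)$, which holds if and only if $wk$ is accepted.
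For such $k$, Lemma~\ref{fork lemma} says that $(\mu_kB^v,\Des(v)^k)$ is a marked fork with oriented graph $\Omega(B^v)^k$.
Every seed at distance $m$ arises in this way, so none of these seeds has a light pair.
Corollary~\ref{descent cor}(2) now applies and gives $\Des(\mu_kv)=\Des(v)^k$.
This completes the induction.

We have shown that $B$ is heavy and that (1) holds.
Assertion (2) follows from (1) and Proposition~\ref{Tits prop}.
By the same proposition, $\Des(v)$ is a well-defined subset of $I$, independent of the accepted word used to reach $v$.
A word is a normal word for $v\ne v_b$ if and only if it consists of a normal word for $\mu_kv$ followed by the letter $k=\max\Des(v)$.
Assertion (3) follows by induction on $d(v)$.
\end{proof}

Let $G_c$ be the graph whose vertices are the commutation classes of accepted words, with an edge joining the classes of $w$ and $wk$ whenever $wk$ is accepted.
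We attach to each accepted word $w$ a list $(C(w,i):i\in I)$ of roots in the root system of the Cartan companion of $B$.
The empty word receives the simple roots.
Suppose $wk$ is accepted and $w$ leads to the state $(\Omega,D)$.
Let $t$ be the reflection in the root $\beta=C(w,k)$, and set
\[
C(wk,j)=\begin{cases}
-\beta&\text{if }j=k,\\
t\,C(w,j)&\text{if $\beta$ is positive and $k\to j$ in $\Omega$,}\\
t\,C(w,j)&\text{if $\beta$ is negative and $j\to k$ in $\Omega$,}\\
C(w,j)&\text{otherwise.}
\end{cases}
\]

\begin{cor}\label{framework cor}
The list attached to $w$ depends only on its commutation class, and $(G_c,C)$ is a complete reflection framework for $B$.
The map sending a word to the seed at its end is an isomorphism from $G_c$ to the exchange graph with principal coefficients.
The roots $C(w,i)$ are the $\mathbf c$-vectors of that seed, and the dual basis to their co-roots consists of its $\mathbf g$-vectors.
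\end{cor}

\begin{proof}
The isomorphism is given by Theorem~\ref{automaton thm}, since every edge of the exchange graph is consistent and therefore ends some geodesic from $v_b$.
Speyer and Thomas \cite[Theorem~6.5]{ST} show that every acyclic exchange matrix has a complete reflection framework.
By \cite[Theorems~3.25 and~3.26]{framework}, the labels in such a framework are the $\mathbf c$-vectors, and the $\mathbf g$-vectors are the dual basis to the co-labels.
Moreover, the exchange matrix at a seed is $b_{ij}=\omega(\mathbf c_i^\vee,\mathbf c_j)$, where $\omega$ is the skew-symmetric form defined by $B$.
The Reflection condition then says that $\mu_k$ negates $\mathbf c_k$, reflects $\mathbf c_j$ in $\mathbf c_k$ when $\sgn(\mathbf c_k)\,b_{kj}>0$, and fixes the remaining $\mathbf c$-vectors.
(When $b_{kj}=0$, the two roots are orthogonal.)
By Theorem~\ref{automaton thm}(1), this is the recursion defining $C$.
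Thus $C(w,i)$ is the $i$th $\mathbf c$-vector at the end of $w$, and all of the assertions follow.
\end{proof}

\subsection{Growth and hyperbolicity}
Two arrows of an oriented graph are \newword{separated} if they have no common endpoint and no arrow joins an endpoint of one to an endpoint of the other.
A pair of separated arrows is the same thing as an induced $4$-cycle in the complementary graph.
Moussong's theorem \cite{Moussong}, in the right-angled case, says that $W$ is hyperbolic if and only if $\Omega_c$ has no separated arrows.

Vertices that are adjacent in $\Omega$ remain adjacent in $\Omega^k$.
Since new adjacencies can also appear, one might expect new pairs of separated arrows.
The next lemma shows that this cannot happen unless some pair was already present.

\begin{lemma}\label{separated lemma}
If $\Omega^k$ has a pair of separated arrows, then so does $\Omega$.
\end{lemma}

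\begin{proof}
Let the two arrows have endpoints $\{i,j\}$ and $\{p,r\}$.
No arrow of $\Omega$ joins these two sets.
If both pairs are adjacent in $\Omega$, we are done.
Otherwise we may assume that $i\to k\to j$ in $\Omega$.
Then $k\notin\{p,r\}$, because $k$ is adjacent to $i$.
An arrow $k\to p$ in $\Omega$ would make $i$ and $p$ adjacent in $\Omega^k$, and an arrow $p\to k$ would make $p$ and $j$ adjacent.
So $k$ is not adjacent to $p$, and likewise it is not adjacent to $r$.
Therefore $p$ and $r$ are already adjacent in $\Omega$, and the arrow between them is separated from $i\to k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{geometry thm}]
Let $A$ be the matrix, indexed by the states of $\M_c$, whose entries count the transitions $(\Omega,D)\to(\Omega^k,D^k)$ with $k=\max D^k$.
By Theorem~\ref{automaton thm}, the series $\sum_vt^{d(v)}$ is the sum of the entries in the row of $(1-tA)^{-1}$ indexed by the starting state.
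This proves (1).

For a seed $v$, let $L(v)$ be the graph whose vertices are the edges at $v$, with two of them joined when they lie on a $4$-cycle.
By Lemma~\ref{square lemma}(2), $L(v)$ is the complement of the underlying graph of $\Omega(B^v)$.
Transitions of $\M_c$ never remove an adjacency, so $L(v)$ is isomorphic to a spanning subgraph of $L(v_b)$.
Thus any $L(v)$ with the largest possible number of edges is isomorphic to the complement of the Coxeter diagram.
This proves (2).

If $W$ is hyperbolic, then $\Omega_c$ has no separated arrows.
By Lemma~\ref{separated lemma}, neither does any $\Omega(B^v)$, so no $L(v)$ contains an induced $4$-cycle.
These graphs are the $1$-skeleta of the vertex links in the cube complex of Theorem~\ref{median thm}.
By Theorem~\ref{no square}, the complex is hyperbolic, and so is its $1$-skeleton $\Ex(B)$.

If $W$ is not hyperbolic, let $\{i,j\}$ and $\{p,r\}$ be the endpoints of separated arrows of $\Omega_c$.
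Mutations at these four indices keep both pairs heavy and keep all entries between the two pairs equal to zero.
Thus alternating mutations at $i,j$ commute with alternating mutations at $p,r$, and together they define a map of graphs from $\mathbb Z^2$ to $\Ex(B)$.
Consider a geodesic in $\mathbb Z^2$, and take the image of its first vertex as the initial seed.
Along the image path, the letters from each pair alternate.
By Corollary~\ref{descent cor}(2), the descent set at each stage consists of the most recent letter, if any, from each pair.
The next letter is therefore never a descent, and the image path is a geodesic.
So the map is an isometric embedding, and $\Ex(B)$ is not hyperbolic.
\end{proof}

\begin{example}\label{path ex}
We return to the quiver $1\rightrightarrows2\rightrightarrows3$ of the introduction.
Every state reached by $\M_c$ has as its underlying graph either the path or the triangle.
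The seeds whose graph is a path form a bi-infinite chain of squares, with consecutive squares joined by an edge labeled $2$.
Each square has two corners at which $2$ is neither a source nor a sink, and $v_b$ is one such corner.
Reading $2$ at such a corner produces the triangle.
From there on, $D$ is always a single letter, so an infinite binary tree is attached.

Write $\tau=1/(1-2t)$ for the growth series of a binary tree.
Let $E$ be the growth series of the part of the graph beyond a connecting edge, measured from the far end of that edge.
Then $E=1+2t(1+t\tau)+t^2(1+tE)$, and
\begin{align*}
\sum_vt^{d(v)}&=1+t\tau+2t(1+tE)+t^2(1+t\tau)\\
&=\frac{1+t-t^2-2t^3-3t^4-t^5+t^6}{(1-2t)(1-t^3)}
=1+3t+5t^2+9t^3+16t^4+\cdots.
\end{align*}
The graph itself belongs to Warkentin's rank-three classification \cite{Warkentin}.
For longer paths with multiple arrows, Theorem~\ref{geometry thm} shows that the exchange graph is hyperbolic when there are four vertices and contains $\mathbb Z^2$ when there are five or more.
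\end{example}

\begin{remark}\label{light rem}
Light pairs obstruct both halves of the argument.
The proof of Lemma~\ref{convex lemma} needs $|b_{kl}b_{lk}|\ge4$, and the proof of \eqref{dominate} needs weights at least $2$.
For general $B$, one cannot simply add pentagons, hexagons, and octagons to the squares: the exchange graph of a twice-punctured torus has cycles that are not generated by rank-two cycles \cite[Section~9]{FST}.
For acyclic $B$, it is natural to ask whether there is always a finite automaton that lists the seeds, with Cambrian lattices in place of cubes and with the doubled Cambrian frameworks of \cite{affine} describing the affine faces.
It is also natural to ask whether parts (1) and (3) of Theorem~\ref{geometry thm} have analogues for all acyclic $B$.
We have not settled either question.
\end{remark}

\end{document}
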